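\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{problem}[equation]{Problem}
\newcommand\R{\mathbb R}
\newcommand\NC{\mathrm{NC}}
\newcommand\cA{\mathcal A}
\DeclareMathOperator\rk{rk}

\title{Dual braid monoids, Kreweras duality and short loops}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study loops in the diagonal link of the lattice of simple dual braids on $n$ strands. The curvature conjecture of Brady and McCammond amounts to saying that every loop of length less than $2\pi$ in this link can be contracted through such loops. We prove this, for all $n$ and with the full bound $2\pi$, for the loops whose two halves are exchanged by a Kreweras involution. For arbitrary loops we prove a weaker statement, in which the length is replaced by the Wirtinger form. The conjecture itself is not proved.
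\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The simple elements of the dual braid monoid on $n$ strands (\cite{BKL}, \cite{Bes}) form the lattice of noncrossing partitions of $n$ points on a circle. Digne and Gobet \cite{DG} used this planar picture to obtain positivity properties in the Hecke algebra. Here we use it to approach a basic geometric question about the same monoid.

Brady \cite{Bra} built from this lattice a classifying space for the braid group. Brady and McCammond \cite{BM} gave this space a piecewise Euclidean metric and conjectured that it is nonpositively curved, which would show that braid groups are CAT(0) groups. The question reduces to the CAT(1) property for a finite spherical complex $\Lambda_n$, the \emph{diagonal link} of the lattice. This was proved for $n\le5$ in \cite{BM}, for $n=6$ by Haettel, Kielak and Schwer \cite{HKS}, and for $n=7$ by Jeong \cite{Jeo}; see \cite{DR} and \cite{PV} for recent accounts. Not all Artin-Tits groups are CAT(0) (\cite{OAI}). For a partial result on the analogous conjecture for the branched cover of the braid arrangement, see \cite{PP}.

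Call a loop in $\Lambda_n$ \emph{short} if its length is less than $2\pi$, and \emph{shrinkable} if it is homotopic to a constant loop through short loops. By work of Bowditch \cite{Bow} and induction on $n$, the conjecture is equivalent to the shrinkability of all short loops in all the $\Lambda_n$.

The Kreweras complement yields order-reversing involutions $\sigma$ of the lattice, which act isometrically on $\Lambda_n$. Our main result (Theorem \ref{thm:short}) is that, for every $n$, every short loop satisfying $\gamma(t+\pi)=\sigma\gamma(t)$ is shrinkable through loops with the same symmetry. This falls short of the conjecture, and it gives no new CAT(0) braid group. It differs from the results quoted above in that there is no bound on the number of strands.

We prove a counting lemma for closed walks in the lattice in Section \ref{sec:nc}. In Section \ref{sec:cone} we pass to the cone over $\Lambda_n$ and replace the length by the Wirtinger form. In Section \ref{sec:level} a Crofton formula shows that a loop on which this form is negative splits along a sinusoid into at least three parts (Proposition \ref{prop:split}), and we show that these parts can be rescaled independently. Applying this to an extremal loop, we contract all such loops (Theorem \ref{thm:negative}). No symmetry is needed for this. It is needed in Section \ref{sec:short}, to return from the Wirtinger form to the length.

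Several ingredients are adapted from elsewhere. The count of crossings is modelled on the Riemann-Roch proof of Bogomolov's inequality, with vector bundles on toric surfaces viewed as families of filtrations following Klyachko \cite{Kly}. The rescaling is a version of Courant's argument on nodal domains. The final contraction is directed towards the partitions called universal in \cite{HKS}, where Bowditch's method is also used.

\section{Noncrossing partitions}\label{sec:nc}

\subsection{Kreweras involutions}
Fix $n\ge3$ and put $N=n-1$. Label the vertices of a regular $2n$-gon by $1,1',2,2',\dots,n,n'$ in cyclic order, with indices modulo $n$. We call the $i$ \emph{points} and the $i'$ \emph{gaps}. Partitions are ordered by refinement. The rank of a partition of a finite set is the size of the set minus the number of blocks.

Let $\NC$ be the lattice of noncrossing partitions of the points, with least element $\hat0$ and greatest element $\hat1$. The \emph{Kreweras complement} $K(\rho)$ of $\rho\in\NC$ is the partition of the gaps in which $i'\sim j'$, for $i<j$, if and only if $\{i+1,\dots,j\}$ is a union of blocks of $\rho$. By \cite{Kre}, the map $K$ is an order-reversing bijection onto the noncrossing partitions of the gaps, and $\rk K(\rho)=N-\rk\rho$. Its inverse is given by the same rule with points and gaps exchanged. In particular
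\begin{equation}\label{eq:single}
\begin{aligned}
i\text{ is a singleton of }\rho&\iff (i-1)'\sim i'\text{ in }K(\rho),\\
i'\text{ is a singleton of }K(\rho)&\iff i\sim i+1\text{ in }\rho.
\end{aligned}
\end{equation}
Thus removing $i'$ from its block in $K(\rho)$ amounts to merging the blocks of $i$ and $i+1$ in $\rho$.

\begin{definition}
Let $\iota$ be a symmetry of order two of the $2n$-gon which exchanges points and gaps. The order-reversing involution $\sigma(\rho)=\iota K(\rho)$ of $\NC$ is called a \emph{Kreweras involution}.
\end{definition}

Such an $\iota$ is one of the $n$ reflections whose axis joins the midpoints of two opposite sides, or the half-turn when $n$ is odd. At most two points $i$ are adjacent to $\iota(i)$. We fix $\iota$ and $\sigma$ from now on.

\subsection{Closed walks}
The \emph{classes} of a family of partitions are the blocks of the finest partition, crossing or not, which is coarser than all of them.

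\begin{lemma}\label{lem:walk}
Let $(\rho_j)_{j\in\mathbb Z/r}$ be elements of $\NC$, and assume that $\rho_j$ and $\rho_{j+1}$ lie in a common interval of rank $\mu_j$. Let $b$ and $w$ be the numbers of classes of the families $(\rho_j)$ and $(K(\rho_j))$. Then
$$b+w\ \ge\ n+1-\tfrac12\sum_j\mu_j.$$
\end{lemma}

\begin{proof}
Let $V_\rho\subset\R^n$ consist of the vectors whose sum over each block of $\rho$ is zero. It has dimension $\rk\rho$ and increases with $\rho$. Put $U_j=V_{\rho_j}$. Then $\dim\sum_jU_j=n-b$.

Identify a vector $v$ of sum zero with the function $i'\mapsto v_1+\dots+v_i$ on the gaps, taken modulo constants. An element of $V_\rho$ gives a function which is constant on the blocks of $K(\rho)$. Comparing dimensions, all such functions arise in this way. Hence $\dim\bigcap_jU_j=w-1$.

Put $W_j=U_j\cap U_{j+1}$. The hypothesis gives
$$\dim U_j+\dim U_{j+1}-2\dim W_j=\dim(U_j+U_{j+1})-\dim W_j\le\mu_j.$$
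The map $\bigoplus W_j\to\bigoplus U_j$ sending $(v_j)$ to $(v_j-v_{j-1})$ has kernel isomorphic to $\bigcap U_j$. Summation maps its cokernel onto $\sum U_j$. Therefore
$$(n-b)-(w-1)\le\sum_j\dim U_j-\sum_j\dim W_j\le\tfrac12\sum_j\mu_j.\qedhere$$
\end{proof}

\section{The cone over the diagonal link}\label{sec:cone}

\subsection{Filtrations}
Let $Y$ be the set of nondecreasing right-continuous maps $y:\R\to\NC$ which equal $\hat0$ near $-\infty$ and $\hat1$ near $+\infty$. The \emph{heights} of $y$ are the numbers
$$y_k=\min\{p\mid \rk y(p)\ge k\},\qquad1\le k\le N.$$
The maps with values in a given maximal chain form a \emph{chamber}. The heights identify it with the Euclidean cone $\{y_1\le\dots\le y_N\}$. We give $Y$ the resulting length metric $d$. The map to $\R^N$ given by the heights is $1$-Lipschitz, and is isometric on each chamber.

Let $X\subset Y$ be defined by $\sum y_k=0$, and write $\bar y$ for the translate of $y$ which lies in $X$. The space $X$ is a Euclidean cone with radius given by $|x|^2=\sum x_k^2$. Its unit sphere, with the piecewise spherical metric, is the diagonal link $\Lambda_n$ of \cite{BM}.

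For $\rho\ne\hat0,\hat1$, let $a_\rho(y)$ be the length of the interval on which $y$ equals $\rho$. These Lipschitz functions identify $X$ homeomorphically with the set of nonnegative families $(a_\rho)$ supported on a chain. The heights on $X$ are linear functions of the $a_\rho$.

The involution $\sigma$ acts isometrically on $Y$, by $(\sigma y)(p)=\sigma(y(-p))$ for all but finitely many $p$. It negates the heights and permutes the $a_\rho$.

For distinct points $i,j$ and distinct gaps $g,h$, put
\begin{gather*}
u_{ij}(y)=\min\{p\mid i\sim j\text{ in }y(p)\},\qquad
v_{gh}(y)=\sup\{p\mid g\sim h\text{ in }K(y(p))\},\\
m_i=\min_{j\ne i}u_{ij},\qquad u_i=u_{i,i+1}.
\end{gather*}
On each chamber, each of these functions is one of the heights. Hence they are $1$-Lipschitz.

\begin{lemma}\label{lem:cont}
A family of elements of $Y$ is continuous if all the $u_{ij}$ are continuous on it. The same holds if all the $\min(u_{ij},0)$ and $\max(v_{gh},0)$ are continuous on it.
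\end{lemma}

\begin{proof}
Assume that the functions in question differ by less than $\varepsilon$ at $y$ and $y'$. We claim that $y'(p)\le y(p+2\varepsilon)$ for all $p$. In the first case this is clear. In the second, we get $y'(p)\le y(p+\varepsilon)$ from the $u_{ij}$ when $p<-\varepsilon$, and from the $v_{gh}$ when $p\ge0$. For the remaining $p$ we have $y'(p)\le y'(0)\le y(\varepsilon)$, which proves the claim. Exchanging $y$ and $y'$, we see that their heights and their coordinates $a_\rho$ differ by at most $4\varepsilon$.
\end{proof}

\subsection{The Wirtinger form}
Integrals are over $S^1=\R/2\pi\mathbb Z$ unless otherwise stated. For $f$ in the Sobolev space $H^1(S^1)$, put $I(f)=\int(f'^2-f^2)$. Wirtinger's inequality says that $I(f)\ge-\frac1{2\pi}(\int f)^2$. A \emph{sinusoid} is a linear combination of $\cos t$ and $\sin t$. Adding one to $f$ does not change $I(f)$.

Two functions in $H^1$ have the same derivative almost everywhere on the set where they agree. So if two finite families of such functions take at each time the same nonzero values, with multiplicities, then the sums of $I$ over the two families are equal. We use this without further mention.

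A \emph{loop} in $Y$ or $X$ will mean a continuous map from $S^1$ whose heights are in $H^1$.

\begin{lemma}\label{lem:speed}
A loop $y$ is absolutely continuous, and its speed is $(\sum_ky_k'^2)^{1/2}$ almost everywhere.
\end{lemma}

\begin{proof}
Let $t_0<t$. Choose a chamber containing $y(t_0)$ and containing $y(s)$ for a sequence of times $s$ decreasing to $t_0$. Let $t_1$ be the last time in $[t_0,t]$ at which $y$ is in this chamber, and repeat from $t_1$. No chamber is used twice, so we reach $t$ in finitely many steps. This gives $d(y(t_0),y(t))\le\int_{t_0}^t(\sum y_k'^2)^{1/2}$. The opposite bound on the speed holds because the height map is $1$-Lipschitz.
\end{proof}

\begin{definition}
For a loop $x$ in $X$, put $\cA(x)=\sum_kI(x_k)$.
\begin{enumerate}
\item The loop $x$ is \emph{negative} if $\cA(x)<0$.
\item A \emph{negative homotopy} is a continuous homotopy all of whose stages are negative loops.
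\item A loop $y$ in $Y$ is \emph{antiperiodic} if $y(t+\pi)=\sigma y(t)$ for all $t$.
\end{enumerate}
\end{definition}

Let $y$ be a loop in $Y$ and let $c$ be the mean of its heights. Then $\cA(\bar y)=\sum I(y_k)-NI(c)$, so Wirtinger's inequality gives
\begin{equation}\label{eq:J}
\cA(\bar y)\le J(y):=\sum_kI(y_k)+\frac1{2\pi N}\Bigl(\int\sum_ky_k\Bigr)^2.
\end{equation}

\begin{lemma}\label{lem:closed}
Let $\delta>0$. Let loops $x^{(r)}$ in $X$ converge uniformly to a loop $x$, with $\cA(x^{(r)})\le-\delta$ and $\cA(x)\le-\delta$. For large $r$ there is a negative homotopy from $x^{(r)}$ to $x$. It consists of antiperiodic loops if $x^{(r)}$ and $x$ are antiperiodic.
\end{lemma}

\begin{proof}
Suppose that two loops $\xi,\eta$ in $X$ lie in a common chamber at each time. We can then interpolate linearly in the coordinates $a_\rho$, and for $0\le s\le1$ we have
\begin{equation}\label{eq:segment}
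\cA((1-s)\xi+s\eta)\le\max(\cA(\xi),\cA(\eta))+\tfrac14\int\sum_k(\xi_k-\eta_k)^2.
\end{equation}
Define $\xi$ by $a_\rho(\xi)=\max(a_\rho(x)-\varepsilon,0)$. Its heights tend to those of $x$ in $H^1$ as $\varepsilon\to0$. Fix $\varepsilon$ such that $\cA(\xi)<-\delta/2$ and $\int\sum(\xi_k-x_k)^2<\delta$.

For large $r$, the support of $\xi(t)$ is contained in that of $x^{(r)}(t)$ for every $t$. It is also contained in that of $x(t)$. By \eqref{eq:segment}, for large $r$ the segments from $x^{(r)}$ to $\xi$ and from $\xi$ to $x$ are negative homotopies. These constructions commute with $\sigma$.
\end{proof}

\section{Cutting a loop along a sinusoid}\label{sec:level}

\subsection{Lower and upper classes}
Let $y$ be a loop in $Y$. Its \emph{lower classes} are the classes of the family of all $y(t)(p)$ with $t\in S^1$ and $p<0$. Its \emph{upper classes} are the classes of the family of all $K(y(t)(p))$ with $t\in S^1$ and $p\ge0$. Lower classes are sets of points, and upper classes are sets of gaps.

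For a sinusoid $\ell$, we write $x-\ell$ for the loop obtained from $x$ by subtracting $\ell(t)$ from all the heights.

\begin{proposition}\label{prop:split}
Let $x$ be a negative loop. There is a sinusoid $\ell$ such that the heights of $y=x-\ell$ have finitely many zeros, and such that $y$ has at least three classes, lower and upper ones being counted together.
\end{proposition}

\begin{proof}
Put $e(t)=(\cos t,\sin t)$. For $f\in H^1$ and $z\in\R^2$, let $\nu_f(z)$ be the number of solutions of $f(t)=\langle z,e(t)\rangle$. This is the number of preimages of $z$ under the map
$$(t,s)\longmapsto f(t)e(t)+se'(t),$$
whose Jacobian has absolute value $|s-f'(t)|$. The area formula applies, since the map becomes locally Lipschitz when $t$ is replaced by the arc length on the graph of $f$. Take $M>\max|f|$ and put $h=\sqrt{M^2-f^2}$. We get
$$\int_{|z|\le M}\nu_f(z)\,dz=\int\!\int_{-h}^{h}|s-f'|\,ds\,dt\le\int(h^2+f'^2)=2\pi M^2+I(f).$$
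Sum this over the heights of $x$, for a large $M$. As $\cA(x)<0$, some $z$ satisfies $\sum_k\nu_{x_k}(z)<2N$. Let $\ell(t)=\langle z,e(t)\rangle$.

Let $t_1,\dots,t_r$ be the times, in cyclic order, at which some height of $y$ vanishes. Let $\mu_j$ be the number of heights vanishing at $t_j$, so that $\sum\mu_j<2N$. Between $t_{j-1}$ and $t_j$, the partition $y(t)(0)$ has a constant value $\rho_j$. By continuity, $\rho_j$ and $\rho_{j+1}$ lie in the interval $[y(t_j)(0^-),y(t_j)(0)]$, which has rank $\mu_j$. If no height ever vanishes, we take a single partition $\rho_1$ and $\mu_1=0$.

The lower classes of $y$ are the classes of the $\rho_j$, and its upper classes are those of the $K(\rho_j)$. By Lemma \ref{lem:walk} their total number exceeds $n+1-N=2$.
\end{proof}

\subsection{Rescaling the classes}
Let $y$ be a loop in $Y$. For a lower class $S$, an upper class $T$ and $k\ge1$, put
\begin{align*}
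y_{S,k}(t)&=\inf\bigl(\{0\}\cup\{p\mid \rk(y(t)(p)|_S)\ge k\}\bigr),\\
y_{T,k}(t)&=\sup\bigl(\{0\}\cup\{p\mid \rk(K(y(t)(p))|_T)\ge k\}\bigr).
\end{align*}
These are Lipschitz functions of $y(t)$, so they lie in $H^1$. For $p<0$, each block of $y(t)(p)$ lies in one lower class, and dually for $p\ge0$. Hence the nonzero numbers $y_{R,k}(t)$, as $R$ runs over all classes, are exactly the nonzero heights of $y(t)$, with multiplicities. Put
$$I_R=\sum_kI(y_{R,k}),\qquad b_R=\int\sum_ky_{R,k}.$$
Then $b_R\le0$ for a lower class and $b_R\ge0$ for an upper class. It is zero only if all the $y_{R,k}$ vanish identically.

Let $\lambda=(\lambda_R)$ be nonnegative numbers indexed by the classes. We define $y^\lambda$ as follows.
\begin{enumerate}
\item For $p<0$, the partition $y^\lambda(t)(p)$ is the disjoint union of the $y(t)(p/\lambda_S)|_S$ over the lower classes $S$.
\item For $p\ge0$, the partition $K(y^\lambda(t)(p))$ is the disjoint union of the $K(y(t)(p/\lambda_T))|_T$ over the upper classes $T$.
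\end{enumerate}
When $\lambda_R=0$, the corresponding term is the partition of $R$ into singletons.

We measure the size of a loop by a quantity adapted to this operation, namely
$$Q(y)=\int\sum_{i=1}^n\bigl(u_i(y(t))-m_i(y(t))\bigr)^2dt.$$
Clearly $Q(y)=Q(\bar y)$. Since $m_{i+1}\le u_i$, the integrand vanishes only if all the $m_i$ and $u_i$ are equal, that is, only if $\bar y(t)=0$. By homogeneity and compactness of $\Lambda_n$, there is $\kappa>0$ such that all loops in $X$ satisfy
\begin{equation}\label{eq:coercive}
Q(x)\ge\kappa\int|x|^2.
\end{equation}

\begin{lemma}\label{lem:scale}
The $y^\lambda$ form a continuous family of loops in $Y$, and
$$J(y^\lambda)=\sum_R\lambda_R^2I_R+\frac1{2\pi N}\Bigl(\sum_R\lambda_Rb_R\Bigr)^2.$$
Moreover there are numbers $Q_R\ge0$ with sum $Q(y)$ such that $Q(y^\lambda)\le\sum_R\lambda_R^2Q_R$ for all $\lambda$.
\end{lemma}

\begin{proof}
For $p<0$, the partition $y^\lambda(t)(p)$ is obtained by choosing a noncrossing partition of each block of $y(t)(0^-)$. So it is noncrossing and is at most $y(t)(0^-)$. Dually, for $p\ge0$ the partition $y^\lambda(t)(p)$ is well defined and is at least $y(t)(0)$. It follows that $y^\lambda(t)\in Y$.

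The operation multiplies $\min(u_{ij},0)$ by $\lambda_S$, where $S$ is the class of $i$. It multiplies $\max(v_{gh},0)$ by $\lambda_T$, where $T$ is the class of $g$. Lemma \ref{lem:cont} gives continuity in $(\lambda,t)$. The nonzero heights of $y^\lambda$ are the nonzero numbers $\lambda_Ry_{R,k}$. Hence the heights are in $H^1$, and the formula for $J$ holds.

Fix $i$ and $t$. Let $S$ be the class of $i$ and $T$ the class of $i'$. Each of the two numbers $m_i\le u_i$ is multiplied by $\lambda_S$ if it is negative, and is unchanged if it is zero. By \eqref{eq:single}, it is multiplied by $\lambda_T$ if it is positive. Let $\alpha$ and $\beta$ be the lengths of the negative and positive parts of $[m_i,u_i]$. The term $(u_i-m_i)^2=(\alpha+\beta)^2$ becomes
$$(\lambda_S\alpha+\lambda_T\beta)^2\le\lambda_S^2\,\alpha(\alpha+\beta)+\lambda_T^2\,\beta(\alpha+\beta).$$
Summing over $i$ and integrating defines the $Q_R$.
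\end{proof}

\begin{remark}\label{rem:sym}
If $x$ is antiperiodic, then so is $y=x-\ell$, because $\ell(t+\pi)=-\ell(t)$. In this case $\iota$ exchanges lower and upper classes, and $y_{\iota S,k}(t+\pi)=-y_{S,k}(t)$. Thus $b_{\iota S}=-b_S$. If $\lambda_{\iota S}=\lambda_S$ for all $S$, then $y^\lambda$ is antiperiodic.
\end{remark}

\subsection{Removing a point}

\begin{lemma}\label{lem:push}
Let $y$ be a loop in $Y$ with $J(y)<0$ and $\int\sum_ky_k=0$.
\begin{enumerate}
\item Assume that for some $i$ we have $m_i\ge0$ along $y$, or $u_i\le0$ along $y$. Then $\bar y$ is negatively homotopic to a constant loop.
\item Assume that $y$ is antiperiodic, and that $m_i\ge0$ along $y$ for a point $i$ not adjacent to $\iota(i)$. Then there is such a homotopy through antiperiodic loops.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Applying $\sigma$ if necessary, we may assume $m_i\ge0$. For $s\ge0$, define $y^{[s]}(t)$ by making $i$ a singleton of $y(t)(p)$ for all $p<m_i+s$. This replaces $u_{ij}$ by $\max(u_{ij},m_i+s)$ for each $j$, and does not change the functions attached to the other pairs of points. So we have a continuous family. One height, equal to $m_i$, is replaced by $m_i+s$. Hence
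$$J(y^{[s]})=J(y)-2s\int m_i-2\pi s^2+\frac{2\pi s^2}N\le J(y)<0.$$
By \eqref{eq:J}, the loops $\overline{y^{[s]}}/(1+s)$ are negative. As $s\to\infty$, the coordinate $a_\rho(y^{[s]})$ is $s+O(1)$ for the two-block partition $\rho$ which isolates $i$, and the other coordinates stay bounded. So these loops converge uniformly to a nonzero constant loop, which is negative.

(2) Write $\iota(i)=j'$, so that $i\notin\{j,j+1\}$. By antiperiodicity, $u_j\le0$ along $y$. The operation of (1) changes $y(t)(p)$ only for $p\ge0$. Its conjugate by $\sigma$ merges the blocks of $j$ and $j+1$ for $p\ge u_j-s$, and changes $y(t)(p)$ only for $p<0$. Let $y^{[s]}$ now be the result of both operations.

We must check monotonicity across $p=0$. Let $\rho$ be obtained from $y(t)(0^-)$ by merging the blocks of $j$ and $j+1$. Then $\rho\le y(t)(0)$, and $i$ is a singleton of $\rho$. Hence $y^{[s]}(t)(p)\le\rho\le y^{[s]}(t)(0)$ for $p<0$.

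The family is antiperiodic, and it is continuous by Lemma \ref{lem:cont}. The heights $m_i$ and $u_j$ are replaced by $m_i+s$ and $u_j-s$, so
$$J(y^{[s]})=J(y)-2s\int(m_i-u_j)-4\pi s^2<0.$$
As before, $\overline{y^{[s]}}/(1+s)$ converges uniformly to a nonzero constant loop.
\end{proof}

\section{Negative loops can be contracted}

\begin{theorem}\label{thm:negative}
Every negative loop in $X$ is negatively homotopic to a constant loop. If it is antiperiodic, the homotopy can be chosen through antiperiodic loops.
\end{theorem}

\begin{proof}
We prove the two statements together. For the second one, all loops and homotopies below are antiperiodic. Let $\mathcal U$ be the set of negative loops for which the conclusion fails, and assume it is not empty. It is stable under negative homotopies, in particular under multiplication by positive scalars.

\smallskip
\emph{An extremal loop.} Let $s$ be the supremum of $-\cA/Q$ on $\mathcal U$. By \eqref{eq:coercive} we have $0<s\le1/\kappa$. Take a maximizing sequence with $Q=1$. The heights of its terms are bounded in $H^1$. By Lemma \ref{lem:speed} and the Arzel\`a-Ascoli theorem, a subsequence converges uniformly to a loop $x$, with heights converging weakly in $H^1$. Then $Q(x)=1$ and $\cA(x)\le-s$. By Lemma \ref{lem:closed}, $x$ lies in $\mathcal U$. Therefore
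\begin{equation}\label{eq:extremal}
\cA(x)+sQ(x)=0,\qquad \cA+sQ\ge0\ \text{ on }\mathcal U.
\end{equation}

Let $y=x-\ell$ be given by Proposition \ref{prop:split}. Then $J(y)=\cA(x)$ and $\sum_Rb_R=0$. Put $x^\lambda=\overline{y^\lambda}$ and $q_R=I_R+sQ_R$. By \eqref{eq:J} and Lemma \ref{lem:scale},
\begin{equation}\label{eq:G}
\begin{aligned}
\cA(x^\lambda)+sQ(x^\lambda)&\le J(y^\lambda)+sQ(y^\lambda)\\
&\le G(\lambda):=\sum_R\lambda_R^2q_R+\frac1{2\pi N}\Bigl(\sum_R\lambda_Rb_R\Bigr)^2.
\end{aligned}
\end{equation}
Both inequalities are equalities at $\lambda=\mathbf 1=(1,\dots,1)$, so $G(\mathbf 1)=0$. For $\lambda$ close to $\mathbf 1$ we have $J(y^\lambda)<0$, and thus $x^\lambda\in\mathcal U$. In the antiperiodic case we consider here only the $\iota$-invariant $\lambda$. By \eqref{eq:extremal} and \eqref{eq:G}, the function $G$ has a local minimum at $\mathbf 1$ among these $\lambda$.

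\smallskip
\emph{Nonvanishing.} Suppose that there are at least two lower classes, and that $\lambda_Sb_S\ne0$ for one of them. Then $y^\lambda(t)$ has a negative height at some time. It never has $N$ negative heights, since $y^\lambda(t)(p)\neq\hat1$ for $p<0$. Hence $Q(y^\lambda)>0$. The same holds with upper classes in place of lower classes.

\smallskip
\emph{The general case.} The gradient of $G$ vanishes at $\mathbf 1$, so $q_R=0$ for all $R$. By \eqref{eq:G}, we have $J(y^\lambda)\le-sQ(y^\lambda)$ whenever $\sum\lambda_Rb_R=0$.

Since there are at least three classes, two of them, say $R$ and $R'$, are both lower or both upper. If $b_R=0$, then $m_i\ge0$ along $y$ for $i\in R$ if $R$ is a lower class, and $u_i\le0$ along $y$ for $i'\in R$ if it is an upper class. Lemma \ref{lem:push}(1) then contradicts $x\in\mathcal U$. So $b_R$ and likewise $b_{R'}$ are nonzero, and they have the same sign. For $0\le\tau\le1$ put
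$$\lambda_R=1-\tau,\qquad\lambda_{R'}=1+\tau\,b_R/b_{R'},$$
and let the other coordinates be $1$. Along this path $\sum\lambda_Rb_R=0$ and $Q(y^\lambda)>0$, so $J(y^\lambda)<0$. We thus have a negative homotopy starting at $x$. At its end $\lambda_R=0$, so Lemma \ref{lem:push}(1) applies to $y^\lambda$. This contradicts $x\in\mathcal U$.

\smallskip
\emph{The antiperiodic case.} By Remark \ref{rem:sym} there are as many lower classes as upper classes, hence at least two of each. The local minimum of $G$ gives $q_S+q_{\iota S}=0$ for every lower class $S$. For every $\iota$-invariant $\lambda$ we therefore have
$$\sum_R\lambda_Rb_R=0\quad\text{and}\quad J(y^\lambda)\le-sQ(y^\lambda).$$

Suppose first that $b_S=0$ for a lower class $S$. Let $i\in S$ and write $\iota(i)=j'$. Then $u_j\le0\le m_i$ along $y$. If $i$ were adjacent to $j'$, we would also have $m_i\le u_j$, so $m_i$ would vanish identically. This is impossible, because the heights of $y$ have finitely many zeros. So Lemma \ref{lem:push}(2) applies to $y$, a contradiction.

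Suppose now that $b_S\ne0$ for all lower classes. As $n\ge3$, there is a point $i$ not adjacent to $\iota(i)$. Let $S$ be its class. Let $\lambda_S=\lambda_{\iota S}$ decrease from $1$ to $0$, the other coordinates remaining equal to $1$. There is another lower class, so $Q(y^\lambda)>0$ and $J(y^\lambda)<0$ throughout. At the end $m_i\ge0$ along $y^\lambda$, and Lemma \ref{lem:push}(2) gives the last contradiction.
\end{proof}

\section{Short loops in the diagonal link}\label{sec:short}

\subsection{Antiperiodic short loops are shrinkable}

\begin{lemma}\label{lem:radial}
An antiperiodic negative loop $x$ avoids the origin of $X$, and its radial projection $\gamma=x/|x|$ is a short loop in $\Lambda_n$.
\end{lemma}

\begin{proof}
The function $f=|x|$ has period $\pi$, and $I(f)\le\cA(x)<0$. If $f$ had a zero, it would vanish at both ends of two complementary intervals of length $\pi$. Wirtinger's inequality with Dirichlet conditions would then give $I(f)\ge0$. So $f>0$.

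Let $L$ be the length of $\gamma$ and put $C=\int f^{-2}$. By Lemma \ref{lem:speed} and the Cauchy-Schwarz inequality,
$$\cA(x)=I(f)+\int f^2|\gamma'|^2\ge I(f)+L^2/C.$$
Choose $\theta$ with $\theta'=2\pi/(Cf^2)$. Then $\theta(t+\pi)=\theta(t)+\pi$. The closed plane curve $\omega=f\,(\cos\theta,\sin\theta)$ satisfies $\omega(t+\pi)=-\omega(t)$, so it has mean zero. Wirtinger's inequality gives
$$0\le\int(|\omega'|^2-|\omega|^2)=I(f)+4\pi^2/C.$$
Since $\cA(x)<0$, these two inequalities imply $L<2\pi$.
\end{proof}

\begin{theorem}\label{thm:short}
Let $n\ge3$ and let $\sigma$ be a Kreweras involution. Let $\gamma:S^1\to\Lambda_n$ be a continuous closed curve of length less than $2\pi$ such that $\gamma(t+\pi)=\sigma\gamma(t)$ for all $t$. Then $\gamma$ is homotopic to a point fixed by $\sigma$, through curves of length less than $2\pi$ with the same symmetry.
\end{theorem}

\begin{proof}
We may assume that the length $L$ of $\gamma$ is positive. Write $\gamma=x\circ\varphi$, where $x$ has constant speed, $\varphi$ is nondecreasing, and $\varphi(t+\pi)=\varphi(t)+\pi$. Interpolating linearly between $\varphi$ and the identity preserves the length and the symmetry. So we may replace $\gamma$ by $x$.

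As a loop in $X$, it is antiperiodic and satisfies $\cA(x)=L^2/2\pi-2\pi<0$. Theorem \ref{thm:negative} joins it to a constant loop through antiperiodic negative loops. By Lemma \ref{lem:radial}, the radial projection of this homotopy is well defined and has the required properties.
\end{proof}

\subsection{Consequence for a minimal counterexample}
If $\Lambda_m$ is CAT(1) for all $m<n$, then $\Lambda_n$ is locally CAT(1) (\cite{BM}, \cite{HKS}). A compact locally CAT(1) space is CAT(1) if and only if it has no closed geodesic of length less than $2\pi$, and such a closed geodesic is never shrinkable (\cite[Section 3]{Bow}). We obtain:

\begin{corollary}
Assume that $\Lambda_m$ is CAT(1) for all $m<n$. Every closed geodesic of $\Lambda_n$ on which a Kreweras involution acts by a half-turn has length at least $2\pi$.
\end{corollary}

\begin{remark}
Lemma \ref{lem:radial} is false without the symmetry. For $v\in\Lambda_n$, the loop $t\mapsto|\sin(t/2)|\,v$ is negative and passes through the origin. This is why the first statement of Theorem \ref{thm:negative} does not prove the conjecture. To keep a general loop short one would want the curve $\omega$ above to keep mean zero. This imposes two more conditions on $\lambda$, and three classes do not provide enough parameters to meet them.
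\end{remark}

\begin{problem}
Does a short closed geodesic of $\Lambda_n$ admit further deformations which, together with the rescalings of Section \ref{sec:level}, allow one to meet these two conditions?
\end{problem}

\end{document}
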